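\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathcal{T}}
\newcommand\LL{\mathcal{L}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sgn{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Hausdorff dimension of slices of generalized Takagi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intersections of lines with the graphs of the functions obtained from Takagi's series by giving each tent an arbitrary sign. Allaart showed that for lines of integer slope the largest Hausdorff dimension of such an intersection is $\log\big((9+\sqrt{105})/2\big)/\log 16$, and that it is $1/2$ if tents of equal size have equal signs. We prove that both bounds hold for all lines, and indeed for the graphs of all differentiable functions. Among lines, only those of integer slope attain either bound. With arbitrary signs, the maximal dimension for non-integer slopes is bounded away from Allaart's constant, but it exceeds $0.51$ for every slope.

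\bigskip
{\it AMS 2020 subject classification}: 26A27, 28A78 (primary), 28A80 (secondary)

\bigskip
{\it Key words and phrases}: Generalized Takagi function, Level set, Slice, Hausdorff dimension
\end{abstract}

\section{Introduction}

Let $\phi(x)=\dist(x,\ZZ)$. The series
\[
T(x)=\sum_{n=0}^\infty 2^{-n}\phi(2^nx)
\]
defines the nowhere differentiable function of Takagi \cite{Takagi}, whose history is told in \cite{AK,Lagarias}. Its maximum is $2/3$, attained on a set of Hausdorff dimension $1/2$ \cite{Kahane}. Maddock \cite{Maddock} proved that a line of integer slope meets the graph of $T$ in a set of dimension at most $0.668$. De Amo et al.\ lowered this to the sharp value $1/2$, first for horizontal lines \cite{ABDF} and then for all integer slopes \cite{ADF}.

Allaart \cite{Allaart} considered the class $\TT_v$ of all functions
\begin{equation}\label{eq:f}
f(x)=\sum_{n=0}^\infty 2^{-n}\omega_n(x)\phi(2^nx),\qquad 0\le x\le 1,
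\end{equation}
where $\omega_n(x)=\pm1$ depends only on $n$ and $\lfloor 2^nx\rfloor$, and the subclass $\TT_c$ in which it depends only on $n$. Following him, we speak of the flexible and the rigid case. For a function $\psi$ on $[0,1]$ put
\[
L_f(\psi):=\{x\in[0,1]:f(x)=\psi(x)\}.
\]
When $\psi$ is a line $\ell_{m,b}(x)=mx+b$, we call this set a {\em slice}. It is a similar copy of the intersection of the line with the graph of $f$. Define
\[
d_v(m):=\sup\{\dim_H L_f(\ell_{m,b}): f\in\TT_v,\ b\in\RR\},
\]
and define $d_c(m)$ in the same way from $\TT_c$. The sharp bounds of \cite[Theorems 1.1 and 1.3, Corollary 1.4]{Allaart} say that
\begin{equation}\label{eq:Allaart}
d_c(m)=\frac12,\qquad d_v(m)=d_v^*:=\frac{\log\big((9+\sqrt{105})/2\big)}{\log 16}\approx .8166\qquad(m\in\ZZ).
\end{equation}

The proof of \eqref{eq:Allaart} counts segments whose endpoints lie on a lattice, and it needs $m$ to be an integer. We know of no earlier extension to other slopes. Slices in all directions have been studied for $\sum\lambda^n\phi(2^nx)$ with $1/2<\lambda<1$ by Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK}, and in other bases by Selmi and Yu \cite{SY}. There the largest dimension of a slice is the Assouad dimension of the graph minus one. Those results do not cover $\lambda=1/2$ or variable signs.

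\subsection{Sharp bounds for arbitrary slopes}

We remove the hypothesis on the slope from both upper bounds, and we find all slopes for which the bounds are attained.

\begin{theorem}\label{thm:rigid}
If $m\in\RR\setminus\ZZ$, then $d_c(m)<1/2$.
\end{theorem}

The main result concerns the flexible case.

\begin{theorem}\label{thm:flexible}
If $m\in\RR\setminus\ZZ$, then
\begin{equation}\label{eq:main}
.5110\approx\frac{\log\big((4+\sqrt{17})/4\big)}{\log 4}\le d_v(m)\le\frac{\log 3.1}{\log 4}<d_v^*.
\end{equation}
Consequently,
\[
\max_{f\in\TT_v}\ \max_{m,b\in\RR}\ \dim_H L_f(\ell_{m,b})=d_v^*,
\]
and the slopes at which this maximum is attained are exactly the integers.
\end{theorem}

The last inequality in \eqref{eq:main} holds because $3.1^2=9.61<(9+\sqrt{105})/2$. We do not claim that the two bounds for $d_v(m)$ in \eqref{eq:main} are sharp. Once every slope is covered, lines can be replaced by curves.

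\begin{corollary}\label{cor:curves}
Let $\psi:[0,1]\to\RR$ be differentiable.
\begin{enumerate}[(i)]
\item If $f\in\TT_c$, then $\dim_H L_f(\psi)\le 1/2$.
\item If $f\in\TT_v$, then $\dim_H L_f(\psi)\le d_v^*$, and the points of $L_f(\psi)$ where $\psi'\notin\ZZ$ form a set of Hausdorff dimension at most $\log 3.1/\log 4$.
\end{enumerate}
\end{corollary}

Section \ref{sec:prelim} reduces the theorems to counting dyadic intervals, and Section \ref{sec:proofs} contains the proofs. As in \cite{ABDF,Allaart}, we add the terms of \eqref{eq:f} two at a time. The rigid case is then arithmetical. In the flexible case the position of the line relative to a segment becomes a continuous parameter. We obtain the lower bound by averaging over this parameter, and the upper bound from weights that depend on it. For slopes close to an integer we use one more fact: the height of a tilted line cannot have favorable digits at too many of its points. Section \ref{sec:open} records what remains open.

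\section{Preliminaries}\label{sec:prelim}

Let $\TT$ stand for $\TT_c$ or $\TT_v$, and $d$ for $d_c$ or $d_v$ accordingly. Both classes are compact in the uniform norm. Let $f_n$ be the sum of the first $n$ terms of \eqref{eq:f}. The intervals $I_{n,j}:=[j2^{-n},(j+1)2^{-n}]$, $0\le j<2^n$, are the {\em cells} of level $n$. On each of them $f_n$ is affine, and at its endpoints $2^nf=2^nf_n\in\ZZ$.

Given $f\in\TT$ and $\ell=\ell_{m,b}$, magnification of $I_{n,j}$ gives
\begin{equation}\label{eq:zoom}
2^n(f-\ell)\big((j+u)2^{-n}\big)=a+\sigma u+F(u),\qquad 0\le u\le1.
\end{equation}
Here $F\in\TT$, and $F$ depends only on $n$ when $f\in\TT_c$. The number $\sigma\in n-m+2\ZZ$ is the slope of $f_n-\ell$ on the cell, and we call it the {\em slope of the cell}. The two halves of the cell have slopes $\sigma+1$ and $\sigma-1$ in some order. Since $|F|\le T\le 2/3$,
\begin{equation}\label{eq:diam}
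\{u:|a+\sigma u+F(u)|\le 1/4\}\ \text{ has diameter less than }2/|\sigma|.
\end{equation}

Let $N_k=N_k(m)$ be the largest number of cells of level $k$ that meet a slice $L_f(\ell)$, where $f\in\TT$ and the slope of $\ell$ lies in $m+\ZZ$. By \eqref{eq:zoom}, $N_{j+k}\le N_jN_k$. The next lemma is an instance of Furstenberg's microset argument \cite{Furstenberg}.

\begin{lemma}\label{lem:count}
We have $d(m)=\lim_{k\to\infty}k^{-1}\log_2N_k(m)$, and the supremum defining $d(m)$ is attained.
\end{lemma}

\begin{proof}
By submultiplicativity the limit $D$ exists and $N_k\ge2^{kD}$ for all $k$. Clearly $d(m)\le D$, so assume $D>0$. Fix $i\ge2$ and put $t=(1-1/i)D$. Take a slice meeting $N_k$ cells of level $k$, and let $\mu(J)$ be the proportion of these cells that lie in the cell $J$. If $k$ is large, there is a cell $I$ of level at most $k-i$ with $\mu(I)>0$ and
\[
\mu(J)\le(|J|/|I|)^t\mu(I)\quad\text{for all cells $J\subset I$ with }|J|\ge2^{-i}|I|.
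\]
Otherwise we could descend from $[0,1]$ to a cell $J$ of level in $(k-i,k]$ with $\mu(J)\ge|J|^t\ge 2^{-kt}$, whereas $\mu(J)\le2^{i-kD}$.

Pick a point of the slice in each counted cell inside $I$, give these points equal mass, and magnify $I$. We obtain a probability measure $\mu_i$ on a slice $L_{F_i}(\ell_i)$, with $\mu_i(U)\le 4|U|^t$ for all intervals $U$ of length at least $2^{-i}$. For large $i$ the diameters of these slices are bounded below. By \eqref{eq:diam} the slopes of the $\ell_i$ are bounded, and hence so are the intercepts. Along a subsequence, $F_i$, $\ell_i$ and $\mu_i$ converge. The limit measure lives on the limit slice $L_F(\ell)$ and gives each interval $U$ mass at most $4|U|^D$. Hence $\dim_HL_F(\ell)\ge D$.

The slope of $\ell$ is $m-j$ for some $j\in\ZZ$. Let $f\in\TT$ have $\omega_n\equiv\sgn j$ for $n<|j|$, and remainder $F$ in \eqref{eq:zoom} on every cell of level $|j|$. Applying \eqref{eq:zoom} to $I_{|j|,0}$, we see that $L_f(\ell_{m,b})$ contains a similar copy of $L_F(\ell)$ for a suitable $b$.
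\end{proof}

Below, $C$ and implied constants may depend on $m$, but not on $k$, $f$ or the choice of line with slope in $m+\ZZ$.

\section{Bounds for non-integer slopes}\label{sec:proofs}

\subsection{Rigid case: proof of Theorem \ref{thm:rigid}}

Call a cell {\em slow} if $|\sigma|\le32$. Call a cell of level $k$ {\em recurrent} if at least $k/36$ of the larger cells containing it are slow.

\begin{lemma}\label{lem:transient}
A slice meets at most $8\cdot2^{k/3}$ non-recurrent cells of level $k$.
\end{lemma}

\begin{proof}
If a cell is not slow, then by \eqref{eq:diam} the slice meets at most two of its sixteen subcells four levels down. Give a cell of level $4n$ the mass $2^{-n}8^{-i}$, where $i$ is the number of slow cells of levels $0,4,\dots,4n-4$ containing it. By induction, the cells of level $4n$ that meet the slice have total mass at most $1$. For $n=\lfloor k/4\rfloor$, a non-recurrent cell of level $k$ lies in a cell of level $4n$ with mass at least $2^{-k/4}8^{-k/36}=2^{-k/3}$.
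\end{proof}

For rational slopes we run the construction backwards, refining the parity observation in \cite[Lemma 2.2]{Allaart}. Let $f\in\TT_c$, and let $m$ have denominator $q$. The {\em state} of a cell of level $n$ is the pair $(z,\sigma)$, where $z:=a+2^nb$ is called its {\em value}. Both entries lie in $q^{-1}\ZZ$. The cell occupies one of four positions $0,1,2,3$ in a cell of level $n-2$. Put $e=\omega_{n-2}$. Adding up the slopes to its left shows that the larger cell has state $\big((z-\Delta)/4,\sigma^*\big)$, as follows.
\begin{equation}\label{eq:back}
\begin{array}{ll|cccc}
&\text{position}&0&1&2&3\\ \hline
\omega_{n-1}=e:&\sigma^*&\sigma-2e&\sigma&\sigma&\sigma+2e\\
&\Delta&0&\sigma+2e&2\sigma+2e&3\sigma+8e\\ \hline
\omega_{n-1}=-e:&\sigma^*&\sigma&\sigma-2e&\sigma+2e&\sigma\\
&\Delta&0&\sigma-2e&2\sigma+6e&3\sigma
\end{array}
\end{equation}

When $q$ is odd, we regard $z$ and $\sigma$ as elements of the ring $\ZZ_2$ of $2$-adic integers. Given $(z,\sigma)\in\ZZ_2\times2\ZZ_2$ and a pair of signs, call a position {\em admissible} if $\Delta\equiv z\pmod 4$, and call the resulting state a {\em predecessor}. There are two admissible positions if $z$ is even, and none if $z$ is odd. A sequence of pairs of signs thus produces a tree of iterated predecessors.

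\begin{lemma}\label{lem:tree}
For each $\sigma\in2\ZZ_2\setminus\ZZ$ there is a $p$ such that, for every $z$ and all signs, the tree of $(z,\sigma)$ has fewer than $2^p$ vertices at depth $p$.
\end{lemma}

\begin{proof}
If not, compactness yields an infinite tree in which every value is even. At each vertex the two admissible numbers $\Delta$ are then congruent modulo $8$. We read off two consequences from \eqref{eq:back}.

(a) At a vertex of slope $\tau\equiv0\pmod4$ the admissible positions are $\{0,3\}$ or $\{1,2\}$, according to the value modulo $4$. In every case the congruence forces $8\mid\tau$. Either both predecessors have slope $\tau$, with values differing by $\tau/4$ or $3\tau/4$, or they have slopes $\tau\pm2$. We say that the vertex {\em stays} or {\em splits}, respectively.

(b) At a vertex of slope $\tau\equiv2\pmod4$ the admissible positions are $\{0,1\}$ or $\{2,3\}$. One predecessor has slope $\tau$. The other has a slope $\sigma^*$ divisible by $4$, and hence by $8$. If the two signs were equal, the two numbers $\Delta$ would differ by $\sigma^*+4e$, which is impossible. So the signs are $(e,-e)$, and the positions are $\{0,1\}$ if $8\mid\tau-2e$ and $\{2,3\}$ if $8\mid\tau+2e$.

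Now take two vertices of the same depth and the same slope $\tau$, with values differing by $r$. If $\tau\equiv2\pmod4$, they use the same positions by (b), so they have predecessors of slope $\tau$ with values differing by $r/4$. This can be repeated forever, so $r=0$. If $8\mid\tau$ and $r$ is a nonzero multiple of $4$, they again use the same positions. They cannot split, by the case just treated. So both stay, and we obtain a new pair with difference $r/4$. As all values are even, iteration proves:

(c) If $8\mid\tau$ and $r\ne0$, then $r$ has odd $2$-adic valuation. Moreover, we eventually reach a pair whose values are incongruent modulo $4$, and one vertex of that pair splits.

By (a) and (b), some vertex has a slope $\tau$ divisible by $8$, and $\tau\ne0$ because $\sigma\notin\ZZ$. Fix this $\tau$. By (c), some vertex of slope $\tau$ splits. Following predecessors, we find vertices $(z_{\pm1},\tau\pm2)$ at every later depth. When the signs are $(e,-e)$, their predecessors are
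\[
\Big(\frac{z_e}4,\tau+2e\Big),\quad \Big(\frac{z_e-\tau}4,\tau\Big),\quad
\Big(\frac{z_{-e}-2\tau-2e}4,\tau\Big),\quad \Big(\frac{z_{-e}-3\tau+6e}4,\tau-2e\Big).
\]
Let $u=z_1-z_{-1}+2$, and let $u^*$ be the same quantity at the next depth. Then $u=4u^*-3e\tau$, and iteration gives $u\in\tau\ZZ_2$ at every depth. The two middle values above differ by $(eu+\tau)/4=eu^*-\tau/2$, an odd multiple of $\tau/2$. So $\tau/2$ has odd valuation by (c). This difference is also a nonzero multiple of $4$, so these two vertices stay. By (a) and (c), $\tau/4$ then has odd valuation as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
{\em Case 1: $m$ is rational, with denominator $q>1$.} A recurrent cell of level $k$ that meets the slice has $|\sigma|\le k+32$ and $|a|\le|\sigma|+1$, so it has one of $O(k^2)$ states. By Lemmas \ref{lem:count} and \ref{lem:transient}, it suffices to find $\eta>0$ such that at most $C2^{(1/2-\eta)k}$ recurrent cells of level $k$ share a state. We may prescribe the parity of $k$ for each line, since the number of cells meeting a slice changes by a factor of at most $2$ from one level to the next.

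If $q$ is even, then $q\sigma$ is odd and the four numbers $q\Delta$ are distinct modulo $4$. The state therefore determines the position. By induction it determines the cell when $k$ is even.

If $q$ is odd, choose $k$ so that the slopes at level $k$ lie in $2\ZZ_2$. Choose one $p$ in Lemma \ref{lem:tree} for the finitely many such slopes with $|\sigma|\le33$. Starting from the given state, move repeatedly to a uniformly chosen predecessor, and die if there is none. A recurrent cell with this state yields a path of $\lfloor k/2\rfloor$ steps, of probability $2^{-\lfloor k/2\rfloor}$, with at least $k/72$ visits to $\{|\sigma|\le33\}$. At most two cells yield the same path. After each such visit, the walk dies within $p$ steps with probability at least $2^{-p}$. So these paths have total probability at most $(1-2^{-p})^{k/(72p)-1}$, which gives the required bound.

\medskip
{\em Case 2: $m$ is irrational.} Choose $k$ with $2^k\le q<2^{k+1}$, where $q$ is the denominator of a convergent of $m$. Then $\dist(jm,\ZZ)>1/(2q)>2^{-k-2}$ for $0<j<2^k$. The number $a$ attached to $I_{k,j}$ in \eqref{eq:zoom} is congruent to $-mj-2^kb$ modulo $1$. So these $2^k$ numbers are $2^{-k-2}$-separated.

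Describe a cell of level $2k$ by the cell $I_{k,j}$ containing it and by its image $I_{k,j'}$ under the magnification \eqref{eq:zoom}. We count the pairs $(j,j')$ whose cell meets the slice. By Lemma \ref{lem:transient}, at most $8\cdot2^{k/3}N_k$ of them have $I_{k,j'}$ non-recurrent for the magnified function and line.

Since $F$ does not depend on $j$, recurrence of $I_{k,j'}$ depends only on $j'$ and the slope $\sigma$ of $I_{k,j}$. It requires $|\sigma|\le k+32$. For fixed $\sigma$ and uniformly random $j'$, the successive slopes form a simple random walk. Recurrence forces this walk to visit one of at most $65$ sites at least $k/(36\cdot65)$ times in $k$ steps. The return times are i.i.d.\ with infinite mean, so Hoeffding's inequality for the truncated return times bounds the probability by $C2^{-\eta k}$, with $\eta>0$ absolute. Thus there are $O(k2^{(1-\eta)k})$ recurrent pairs $(\sigma,j')$.

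For each of them, $-a$ must lie in the range of $\sigma u+F(u)$ over $I_{k,j'}$. This range has length $O(k2^{-k})$, which leaves $O(k)$ values of $j$. Hence
\[
N_{2k}\le8\cdot2^{k/3}N_k+Ck^22^{(1-\eta)k}
\]
for infinitely many $k$. Lemma \ref{lem:count} gives $2d_c(m)\le\max\{d_c(m)+1/3,\,1-\eta\}$, so $d_c(m)<1/2$.
\end{proof}

\subsection{Flexible case: the subdivision rule}

Put $\delta:=\dist(m,\ZZ)\in(0,1/2]$. Let $f\in\TT_v$, and let $\ell$ have slope $m_0\pm\delta$ with $m_0\in\ZZ$. We use only the levels $n$ for which $n-m_0$ is odd. The {\em children} of a cell of level $n$ are its four subcells of level $n+2$. In the notation of \eqref{eq:zoom}, put
\[
s:=|\sigma|\in\{1\pm\delta,3\pm\delta,\dots\},\qquad R:=48\,|a+\sigma/2|.
\]
So $R$ measures the distance between $f_n$ and $\ell$ at the midpoint of the cell. We distinguish three {\em kinds} of cells, each with a number $h$:
\[
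\begin{array}{c|ccc}
&A\text{-cell}&B\text{-cell}&\text{steep}\\ \hline
s&1-\delta&1+\delta&\ge3-\delta\\
h&4+4\delta&4-2\delta&1+\delta
\end{array}
\]
The $A$-cells and $B$-cells are called {\em gentle}. A cell is {\em live} if $R\le24s+4h$, and {\em dead} otherwise. The threshold is $40-8\delta$ for $A$-cells and $40+16\delta$ for $B$-cells.

\begin{lemma}\label{lem:live}
Every cell that meets the slice is live.
\end{lemma}

\begin{proof}
By \eqref{eq:zoom} and the symmetry of $T$, such a cell has
\[
(R-24s)/48\le H(s):=\max_{0\le u\le1}\big(T(u)-su\big).
\]
The function $H$ is convex and nonincreasing. For integers $k\ge0$ we have $H(k)\le\frac232^{-k}$, since $T(u)\le ku+2^{-k}T(2^ku)$. Interpolation gives $H(s)\le h/12$.
\end{proof}

To describe the children, change the sign of $f-\ell$ if necessary so that $\sigma=s$. Rotate the picture by $180^\circ$ if necessary so that the tent of level $n$ points up. Measure heights from the value of $f_n-\ell$ at the midpoint, and multiply them by $48\cdot2^n$. The graph of $f_{n+2}-\ell$ over the cell becomes a polygon with vertices at the heights
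\begin{equation}\label{eq:vertices}
-24s,\qquad 12(1-s\pm1),\qquad 24,\qquad 12(1+s\pm1),\qquad 24s,
\end{equation}
where the two signs are independent. The zero level is at a height $V=\pm R$. The {\em span} of a child is the interval between its two heights. If the span has length $12s'$ and center $c$, then the child has parameters $s'$ and
\[
R'=4|V-c|.
\]
It is live exactly when $V$ is within its number $h$ of the span.

Suppose the parent is gentle. If the first sign in \eqref{eq:vertices} is $+$, the left half consists of a steep child $S$ with span $[-24s,24-12s]$ and a child $X$ with span $[24-12s,24]$. If it is $-$, the left half consists of a child $X'$ with span $[-24s,-12s]$ and a steep child. The right half consists of children $Y$ and $Z$. If the second sign is $-$, their spans are $[12s,24]$ and $[12s,24s]$, and we call the parent {\em folded}. If it is $+$, their spans are $[24s,24+12s]$ and $[24,24+12s]$, and we call the parent {\em raised}.

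The children $X$, $X'$ and $Z$ are of the parent's kind, and $Y$ is of the other gentle kind. The centers are as follows.
\begin{equation}\label{eq:centers}
\begin{array}{c|c|cc|cc}
\text{parent}&X&Y\text{ (folded)}&Z\text{ (folded)}&Y\text{ (raised)}&Z\text{ (raised)}\\ \hline
A&18+6\delta&18-6\delta&18-18\delta&30-18\delta&30-6\delta\\
B&18-6\delta&18+6\delta&18+18\delta&30+18\delta&30+6\delta
\end{array}
\end{equation}
Every gentle child, including $X'$, has $|c|\ge18-18\delta$.

Call a gentle cell {\em standard} if the first sign is $+$ and $V=R$. A standard folded cell satisfies
\begin{equation}\label{eq:AP}
\{R_X,R_Z\}=\{R_Y+48\delta,\ |R_Y-48\delta|\}.
\end{equation}
Call a gentle cell {\em outer} if $R>28+4\delta$, and a steep cell {\em marginal} if $R\ge24s-8$. Finally, put
\[
(r^-,r^+):=\begin{cases}(11-7\delta,\ 13+13\delta)&\text{for $A$-cells},\\ (11+5\delta,\ 13-11\delta)&\text{for $B$-cells}.\end{cases}
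\]

\begin{lemma}\label{lem:children}
\begin{enumerate}[(i)]
\item A steep cell has at most two live children and at most one gentle child. All its children have $s'\equiv s\pmod2$. If it is marginal and $\delta\le1/8$, it has at most one live child.
\item A nonstandard gentle cell has at most one live child of each kind, unless $(s,V)=(1/2,0)$, when it has at most three live children.
\item The live children of an outer cell lie in the same half of it.
\item In a standard cell, $S$ is dead if $R>r^+$. If $R<r^-$, then $Y$ and one of $X,Z$ are outer.
\item In a standard cell with $\delta\le1/8$, either $X$ is outer or $S$ is marginal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polygon is increasing, with slopes $s-2,s,s,s+2$ in some order. Two non-adjacent spans are at distance at least $6>2(1+\delta)$. If one of them is gentle, the distance is at least $30>5(1+\delta)$. So they are not both live. In the marginal case, every span except the last one on the side of $V$ is at distance at least $12(1-\delta)-8>1+\delta$ from $V$, and at distance at least $22$ if it is gentle.

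(ii) Note that $12s\ge4+4\delta$, with equality only for $s=1/2$. Hence $Y$ and $Z$ are dead if $V<0$. If $V\ge0$, then $X'$ is dead, except when $(s,V)=(1/2,0)$. In that case $Y$ is dead.

(iii) If $V<0$, the right half is dead. If $V>28+4\delta$, the left half is dead, because its spans lie below $24$.

(iv) The span of $S$ ends at $24-12s=r^+-(1+\delta)$. By \eqref{eq:centers}, $Y$ and one of $X,Z$ have centers at least $r^-+7+\delta$.

(v) If $X$ is not outer, then $V\ge17-\delta-6s$. So $R_S=4(V-12+18s)\ge20-4\delta+48s\ge24(s+2)-8$.
\end{proof}

\subsection{Flexible case: construction of large slices}

We prove the lower bound in \eqref{eq:main}. Given $\ell$, choose the signs of $f$ inductively so that every gentle cell is standard, and is folded exactly when $R\le12(1+s)$. The signs in steep cells are arbitrary.

We work with measures on the set of pairs (kind, $R$) of live gentle cells. Let $A[p,p']$ be the image of Lebesgue measure on $[p,p']$ under $t\mapsto(A,|t|)$, with the dead part discarded. Define $B[p,p']$ likewise. Let $\LL$ send a measure to four times the sum of its images under passage to $X$, $Y$ and $Z$, again with dead parts discarded. Put
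\[
U_A:=A[0,40-8\delta],\qquad U_B:=B[0,40+16\delta],\qquad E:=A[0,24+24\delta]+B[0,24-24\delta].
\]
By \eqref{eq:centers}, the children $Y$ and $Z$ contribute the following to $\LL$ on the folded and raised parts of $U_A$ and $U_B$.
\[
\begin{array}{l|ll}
\text{parent}&Y&Z\\ \hline
A[0,24-12\delta]&B[-72+24\delta,24-24\delta]&A[-72+72\delta,24+24\delta]\\
A[24-12\delta,40-8\delta]&B[-24+24\delta,40+40\delta]&A[-24-24\delta,40-8\delta]\\
B[0,24+12\delta]&A[-72-24\delta,24+24\delta]&B[-72-72\delta,24-24\delta]\\
B[24+12\delta,40+16\delta]&A[-24-24\delta,40-8\delta]&B[-24+24\delta,40+40\delta]
\end{array}
\]
Each row adds up to $U_A+U_B+E$. The child $X$ contributes $A[-72-24\delta,88-56\delta]=2U_A$ to $\LL U_A$, and $B[-72+24\delta,88+88\delta]=2U_B$ to $\LL U_B$. Write $jU$ for any sum of $j$ terms from $\{U_A,U_B\}$. Then
\[
\LL U=6U+2E.
\]

The measure $E$ consists of the parent in the first row, the raised piece $A[24-12\delta,24+24\delta]$ and the folded piece $B[0,24-24\delta]$. Through $Y$ and $Z$, these two pieces contribute
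\begin{gather*}
B[-24+24\delta,-24+168\delta]+A[-24-24\delta,-24+120\delta],\\
A[-72-24\delta,24-120\delta]+B[-72-72\delta,24-168\delta].
\end{gather*}
Reflecting the first two intervals in $0$ shows that the total equals the sum in the third row. Through $X$, the measure $E$ contributes
\[
A[-72-24\delta,24+72\delta]+B[-72+24\delta,24-72\delta].
\]
If $\delta\le1/3$, this is at least $U_A+U_B+G$ with $G:=A[0,24]$. If $\delta>1/3$, it is at least $2U_A+G$ with $G:=B[12,40+16\delta]$. In either case $G$ dominates the parent in one row of the table, and contributes at least one $U$ through $X$. Therefore
\[
\LL E\ge6U+2E+G,\qquad \LL G\ge3U+E.
\]
The matrix of these three relations,
\[
\begin{bmatrix}6&2&0\\6&2&1\\3&1&0\end{bmatrix},
\]
is primitive with spectral radius $\lambda=4+\sqrt{17}$. So $\LL^kU_A\ge j_kU$, where $j_k\ge\kappa\lambda^k$ for some $\kappa>0$.

Choose the slope of $\ell$ in $m+\ZZ$ with absolute value $1-\delta$, so that $[0,1]$ is an $A$-cell. Choose the intercept at random so that its parameter $R$ is uniform on $[0,40-8\delta]$. The expected number of gentle cells of level $2k$ with $R\le12$ is then at least $\frac{12}{40}4^{-k}j_k$. Such a cell has $R\le24s$, so the values of $f-\ell$ at its endpoints have product at most $0$, and it meets the slice. Thus $N_{2k}\ge\frac3{10}\kappa(\lambda/4)^k$, and Lemma \ref{lem:count} gives the lower bound. \qed

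\subsection{Flexible case: proof of the upper bound}

Fix a cell $I_0$ of the first level in use, $n_0\in\{0,1\}$. A {\em chain} of length $k$ is a sequence $I_0\supset\dots\supset I_k$ of live cells, each a child of the one before. By Lemmas \ref{lem:count} and \ref{lem:live}, it suffices to show that there are at most $C(3.1)^k$ chains of length $k$.

We give each live cell a positive weight $W$ from a finite list, and write $W^*$ for the total weight of its live children. In the first two cases we prove
\begin{equation}\label{eq:super}
W^*\le3.1\,W,
\end{equation}
which implies the bound at once. The labels (i)--(v) refer to Lemma \ref{lem:children}.

\bigskip
{\em Case 1: $1/8<\delta\le1/2$.} Call an $A$-cell {\em heavy} if $8+8\delta\le R\le13+13\delta$. Call a gentle cell {\em light} if it is outer, or if it is a $B$-cell with $R<8+14\delta$. The weights are as follows, with congruences modulo $2$.
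\[
\begin{array}{cccccc}
\text{heavy}&\text{light}&\text{other }A&\text{other }B&\text{steep, }s\equiv1-\delta&\text{steep, }s\equiv1+\delta\\ \hline
w_h&w_l&1&.91&w_s&.44
\end{array}
\]
Here $(w_h,w_l,w_s)$ is $(1.18,\,.675,\,.562)$ if $\delta\le2/5$, and $(1,\,.62,\,.48)$ if $\delta>2/5$.

{\em Steep cells.} Use (i), together with $w_h+w_s\le3.1w_s$ and $.91+.44\le3.1\cdot.44$.

{\em Light cells.} Two children of different kinds weigh at most $w_h+.91\le3.1w_l$. By (iii) this settles outer cells. In a $B$-cell with $R<8+14\delta$ the child $Z$ is dead, as $R_Z>40+16\delta$. So we may assume that the other three children are live. Since $Y$ is live, $V\ge8+8\delta$. Then $X'$ would be dead, so the cell is standard and $V\le r^+=13-11\delta$. This forces $\delta<2/5$. Also $r^+<r^-$ for $B$-cells when $\delta>1/8$, so $Y$ is outer by (iv). Hence $W^*\le.91+.675+.44<3.1\cdot.675$.

{\em Other nonstandard cells.} By (ii), $W^*\le w_h+.91+w_s<3.1\cdot.91\le 3.1W$. In the exceptional case of (ii), $W=1$ and $W^*\le3$.

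{\em Other standard $B$-cells.} We need $W^*\le2.821$. If $S$ is live, then $R\le r^+<r^-$, and (iv) gives $W^*\le.91+2w_l+.44\le2.7$. Let $S$ be dead. If $Y$ is not heavy, then $W^*\le1+2\cdot.91=2.82$. If $Y$ is heavy, then one of $X,Z$ is light. For a folded cell this follows from \eqref{eq:AP} and
\[
|R_Y-48\delta|\le\max\{13-35\delta,\,40\delta-8\}<8+14\delta.
\]
For a raised cell it follows from $R_X\ge48+96\delta-R_Y>35$. So $W^*\le w_h+.91+w_l\le2.765$.

{\em Other standard $A$-cells, $\delta\le2/5$.} The center of $Y$ lies between those of $X$ and $Z$, at distance more than $3/2$ from each. If $X$ and $Z$ are both heavy, it follows that $R_Y<13+13\delta-6$, so $Y$ is light. Hence the gentle children weigh at most
\[
\max\{2w_h+w_l,\ w_h+1+.91\}=3.09.
\]
If $S$ or $X$ is dead, then $W^*\le3.09$ because $w_h+.91+w_s<3.09$, and $W\ge1$. If both are live, then $8+8\delta\le R\le13+13\delta$. So the parent is heavy, and $W^*\le3.09+.562<3.1\cdot1.18$.

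{\em Other standard $A$-cells, $\delta>2/5$.} Now $W=1$ is the largest weight, so we may assume that $S$ is live. It suffices to find a light child, since $2+.62+.48=3.1$. In a folded cell, either $Y$ is light or $R_Y+48\delta\ge8+62\delta>28+4\delta$, and \eqref{eq:AP} applies. In a raised cell, $V\le13+13\delta$ gives $R_Z\ge68-76\delta\ge28+4\delta$. So $Z$ is outer unless $\delta=1/2$ and $V=19.5$, in which case $R_Y=6$ and $Y$ is light.

\bigskip
In the remaining two cases, call a gentle cell {\em critical} if $r^-\le R\le r^+$.

\bigskip
{\em Case 2: $1/20<\delta\le1/8$.} Marginal cells weigh $.36$, and other steep cells weigh $.53$. Gentle cells have the following weights.
\[
\begin{array}{ccccc}
R<11-19\delta&\text{critical}&15.25\le R\le20.75&\text{outer}&\text{other}\\ \hline
.83&1.1&.95&.68&1
\end{array}
\]
Steep cells satisfy \eqref{eq:super} by (i), since $1.1\le3.1\cdot.36$ and $1.1+.53\le3.1\cdot.53$.

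We claim that a gentle cell has at most one critical child. If two children have parameters $R',R''$, then four times the distance between their centers equals $R'+R''$ or $|R'-R''|$. For gentle children this number is $48\delta$ (only when their kinds differ), or $96\delta\le12$, or at least $36$. But two critical cells have $20<R'+R''<30$ and $|R'-R''|\le2+20\delta<96\delta$. If their kinds differ, they even have $|R'-R''|\le2+8\delta<48\delta$. This proves the claim.

An outer cell therefore has $W^*\le2.1<3.1\cdot.68$ by (iii). If $R<11-19\delta$, all gentle children are outer, and $W^*\le3\cdot.68+.53<3.1\cdot.83$. All remaining cells have $W\ge.95$, and the nonstandard ones have $W^*\le2.63$ by (ii). For the standard ones there are three possibilities.

{\em $R<r^-$.} Here $W=1$, and $W^*\le1.1+2\cdot.68+.53<3$ by (iv).

{\em $R>r^+$.} Here $S$ is dead, so $W^*\le3.1$. This suffices unless $15.25\le R\le20.75$. In that range, some gentle child weighs at most $.83$. Indeed, a raised cell has $R_Z\ge34$. A folded cell has $R_Y\le11+24\delta$, so $|R_Y-48\delta|<11-19\delta$, and \eqref{eq:AP} applies. Hence $W^*\le2.93<3.1\cdot.95$.

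{\em Critical cells.} We need $W^*\le3.41$. If $X$ is outer, then $W^*\le2.1+.68+.53=3.31$. Otherwise $S$ weighs at most $.36$ by (v), and it suffices that the gentle children weigh at most $3.05$. This is clear if none of them is critical. By \eqref{eq:centers}, only the children $Y$ and $Z$ of a folded $A$-cell can be critical: all other centers exceed $r^+$ by at least $5-7\delta>4$. For such a parent $V\le13+13\delta<18-18\delta$, so
\[
R_Y=R_Z+48\delta,\qquad R_X=R_Z+96\delta.
\]
If $Y$ is critical, then $R_Z\le13-59\delta<11-19\delta$, and $Z$ weighs $.83$. If $Z$ is critical, then $R_Y\le13+61\delta<20.75$ and $R_X\ge11+89\delta>15.25$. So $X$ or $Y$ weighs $.95$, unless $R_Y<15.25$ and $R_X>20.75$. That would require $48\delta>5.5$, and then $R_Y\ge11+41\delta>15.25$, a contradiction. This proves \eqref{eq:super}.

\bigskip
{\em Case 3: $0<\delta\le1/20$.} Give weight $2/3$ to outer cells, $1$ to other gentle cells, $1/3$ to marginal cells and $1/2$ to other steep cells. Critical cells now have $10.65\le R\le13.65$. We claim that
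\begin{equation}\label{eq:rho}
W^*\le\rho W,\qquad\text{where}\quad
\rho:=\begin{cases}10/3&\text{for critical cells},\\ 1&\text{if }\dist(R,48\ZZ)<7.2,\\ 3&\text{otherwise}.\end{cases}
\end{equation}
Steep, nonstandard and outer cells have $W^*\le3W$ by (i)--(iii). For the other cells $W=1$. By (iv), $W^*\le3$ if $R>r^+$, and $W^*\le1+\frac43+\frac12<3$ if $R<r^-$. By (v), $W^*\le\max\{3+\frac13,\ 2+\frac23+\frac12\}=\frac{10}3$ in any case.

It remains to treat $\dist(R,48\ZZ)<7.2$. All heights in \eqref{eq:vertices} are at distance at least $12-12\delta\ge11.4$ from $48\ZZ$, and so at distance more than $4.2\ge h$ from $V$. The span of a live child must therefore contain $V$, and have length at least $22.8$. Such a child is steep, so the polygon increases on it. Since the polygon never crosses the height $V$ downward, there is at most one live child, and $W^*\le1/2$. The parent is not marginal, because a live marginal cell has $|R-24s|\le8$ and hence $\dist(R,48\ZZ)>14$. Thus $W\ge1/2$, and \eqref{eq:rho} is proved.

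For a chain of length $k$ put $\Pi:=\prod_{j<k}\rho(I_j)$. By \eqref{eq:rho} and induction, the sum of $W(I_k)/\Pi$ over all chains is at most $W(I_0)$. Hence
\begin{equation}\label{eq:negative}
\sum_{\text{chains}}\Pi^{-1}\le3.
\end{equation}

Next we bound a positive moment of $\Pi$. This is where $\delta\ne0$ is essential. Put $y(x):=\ell(x)-m_0x$, a line of slope $\pm\delta$, and
\[
\theta_j(x):=48\dist\big(2^{n_0+2j}y(x)-\tfrac12,\ \ZZ\big)\in[0,24].
\]
At the endpoints of a cell of level $n=n_0+2j$, the function $2^n(f_n(x)-m_0x)$ takes integer values with odd difference. Its value at the midpoint therefore lies in $\frac12+\ZZ$. It follows that
\[
\big|\dist(R(I_j),48\ZZ)-\theta_j(x)\big|\le24\delta\le1.2\qquad(x\in I_j).
\]
So $\rho(I_j)=1$ if $\theta_j(x)<6$, and $I_j$ can be critical only if $\theta_j(x)\in[9,15]$. Moreover, two consecutive cells of a chain are never both critical, because a gentle child of a critical cell has
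\[
R'\ge4(18-18\delta-13-13\delta)\ge13.8.
\]

Going through $j=0,1,\dots$ in order, {\em mark} $j$ if $\theta_j\in[9,15]$ and $j-1$ is not marked. This greedy rule selects a largest set of nonconsecutive indices $j<k$ with $\theta_j\in[9,15]$. Let $\gamma_j=11/8$ if $j$ is marked, $\gamma_j=1/27$ if $\theta_j<6$, and $\gamma_j=1$ otherwise. Put $Q_k:=\prod_{j<k}\gamma_j$. Since $(10/9)^3<11/8$,
\begin{equation}\label{eq:Q}
\Pi^3\le27^kQ_k(x)\qquad\text{for all }x\in I_k.
\end{equation}

We have $\theta_{j+1}=\dist(4\theta_j-24,48\ZZ)$, so $Q_k$ is a function of $\theta_0$. The map $\theta_j\mapsto\theta_{j+1}$ sends $[3i,3i+3]$ affinely onto $[0,12]$ for $i=1,2,5,6$, and onto $[12,24]$ for $i=0,3,4,7$. Let $\xi_k$ and $\zeta_k$ be the means of $Q_k$ over $\theta_0\in[0,12]$ and over $\theta_0\in[12,24]$. Let $\zeta_k'$ be the second mean when the index $0$ may not be marked. Then
\[
\begin{bmatrix}\xi_{k+1}\\ \zeta_{k+1}\\ \zeta'_{k+1}\end{bmatrix}
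=\frac14M\begin{bmatrix}\xi_k\\ \zeta_k\\ \zeta'_k\end{bmatrix},\qquad
M:=\begin{bmatrix}28/27&1/27&11/8\\ 2&1&11/8\\ 2&2&0\end{bmatrix}.
\]
The vector ${\bf v}=(.56,\,1,\,.92)^t$ satisfies $M{\bf v}\le(1.89,\,3.385,\,3.12)^t\le3.4\,{\bf v}$ entrywise. So all three means are $O\big((3.4/4)^k\big)$.

Because $y$ has slope $\pm\delta$, the image under $\theta_0$ of Lebesgue measure on $I_0$ has density $O(1/\delta)$. Integrating \eqref{eq:Q} over the cells $I_k$, which have length $2^{-n_0}4^{-k}$, we get
\[
\sum_{\text{chains}}\Pi^3\le C(27\cdot3.4)^k=C(91.8)^k.
\]
By H\"older's inequality and \eqref{eq:negative}, the number of chains is at most
\[
\Big(\sum\Pi^{-1}\Big)^{3/4}\Big(\sum\Pi^3\Big)^{1/4}\le C(91.8)^{k/4}\le C(3.1)^k,
\]
since $3.1^4>92$. This proves \eqref{eq:main}. The rest of Theorem \ref{thm:flexible} follows from \eqref{eq:Allaart} and Lemma \ref{lem:count}. \qed

\subsection{Intersection with differentiable curves}

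\begin{proof}[Proof of Corollary \ref{cor:curves}]
Fix $m\in\RR$ and $t>d(m)$. We find $\eta>0$ such that
\begin{equation}\label{eq:local}
\dim_H\{x\in L_f(\psi):|\psi'(x)-m|<\eta\}\le t.
\end{equation}
Any set of slopes is covered by countably many of the intervals $(m-\eta,m+\eta)$ centered in it. So the corollary then follows from \eqref{eq:Allaart} and Theorems \ref{thm:rigid} and \ref{thm:flexible}.

By Lemma \ref{lem:count}, choose $k\ge1$ with $N_k\le2^{kt}$. Note that $N_k\ge2$, since a slice may contain the point $1/2$. There is an $\eta\in(0,1/4]$ such that every set $\{|F-\ell|\le\eta\}$, with $F\in\TT$ and $\ell$ of slope in $m+\ZZ$, meets at most $N_k$ cells of level $k$. Otherwise take counterexamples with $\eta\to0$. They have diameter at least $2^{-k}$, so their slopes and intercepts are bounded by \eqref{eq:diam}. A subsequential limit gives a slice meeting more than $N_k$ cells, which is impossible.

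Let $K_n$ be the set of $x\in L_f(\psi)$ such that
\[
|\psi(x')-\psi(x)-m(x'-x)|\le\eta|x'-x|\quad\text{whenever }|x'-x|\le2^{-n}.
\]
Suppose that a cell $I$ of level at least $n$ contains a point $x\in K_n$. Let $\ell$ be the line of slope $m$ through $(x,\psi(x))$. Then $|f-\ell|\le\eta|I|$ on $L_f(\psi)\cap I$. By \eqref{eq:zoom}, $K_n$ meets at most $2^{kt}$ of the subcells of $I$ that lie $k$ levels down. Iteration gives $\dim_HK_n\le t$. The sets $K_n$ cover the set in \eqref{eq:local}.
\end{proof}

\section{Open problems}\label{sec:open}

The maximum over all slopes is now known in both classes, but the values at individual non-integer slopes are not determined here.

\medskip
\noindent{\bf Problem 1.} Compute $d_v(m)$ for some $m\notin\ZZ$, for instance $m=1/2$ or $m=1/3$.

\medskip
\noindent{\bf Problem 2.} Find the best constants in \eqref{eq:main}. The weights above were chosen to be checked by hand, and we expect the true gap below $d_v^*$ to be much wider.

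\medskip
\noindent{\bf Problem 3.} By Theorem \ref{thm:flexible}, $d_v$ is discontinuous at the integers. Is it discontinuous at every rational number?

\end{document}
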